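\documentclass[10pt]{scrartcl}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[round]{natbib}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\KL}{\mathrm{KL}}
\newcommand*{\Law}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Entropic Berry--Esseen bounds in high dimension under moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{\textsf{Abstract:}}
We study the relative entropy between a normalised sum of $N$ independent copies of an isotropic random vector $X$ in $\R^d$ and the standard Gaussian law.
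Assuming only that $X$ has finite entropy and finite fourth moment, we bound it by a universal constant times $\EE|X|^4/N$, plus an explicit remainder that decays exponentially in $N$.
No spectral gap or log-concavity is required.
The leading term has the optimal order in both $N$ and $d$, and the exponential dependence of the remainder's time scale on the entropy has the optimal exponent.
Applications are given to summands with finite Stein discrepancy or bounded Fisher information.

\smallskip
\noindent\textbf{\textsf{Keywords:}} entropic central limit theorem, Berry--Esseen bound, relative entropy, Hellinger distance, high dimension, Stein's method.

\smallskip
\noindent\textbf{\textsf{2020 Mathematics Subject Classification:}} 60F05, 60E15, 94A17.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The central limit theorem holds in relative entropy whenever the summands have finite variance and finite entropy \citep{Barron1986}.
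Rates in this theorem are valuable because relative entropy controls the total variation, Hellinger and quadratic Wasserstein distances at once.
In high dimension, such a rate is informative only if its dependence on the dimension and on the law of the summands is known.

This paper concerns non-asymptotic rates under the natural hypotheses of finite entropy and finite fourth moment.
Let $X$ be an isotropic random vector in $\R^d$, let $S_N$ be the normalised sum of $N$ independent copies of $X$, and let $D$ denote relative entropy with respect to the standard Gaussian law.
\citet{BCG2013} obtained Edgeworth expansions for $D(S_N)$ under moment conditions, with remainders that depend on $d$ and on the law of $X$ in an unspecified way.
For $d=1$, \citet{BCG2014} proved the Berry--Esseen bound
\begin{equation}
\label{eq:BCG}
D(S_N)\le C e^{62 D(X)}\,\frac{\EE|X|^4}{N},
\end{equation}
together with a version for summands that are not identically distributed.
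To our knowledge, no counterpart of \eqref{eq:BCG} with explicit dependence on the dimension has been available for $d\ge2$.

The explicit multivariate bounds in earlier work rest on stronger assumptions.
One line of research assumes a Poincar\'e inequality.
It began on the real line \citep{BBN2003, ABBN2004, JB2004}, continued with log-concave vectors \citep{BN2012, EMZ2020}, and was extended to general dimension by \citet{CFP2019} and \citet{DWX2026}.
Recently \citet{Maitre2026} obtained the rate $1/N$ in this setting with a dimension-free constant.
A Poincar\'e inequality, however, forces exponential tails and a connected support.
A second line assumes a square-integrable Stein kernel and finite Fisher information, and gives the rate $(\log N)/N$ \citep{LNP2015}.
Under a fourth moment condition alone, the optimal rate is known in the weaker Wasserstein distance \citep{Bonis2020}.

We prove that, with $\beta=\EE|X|^4$ and universal constants $C,c>0$,
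\begin{equation}
\label{eq:intro}
D(S_N)\le \frac{C\beta}{N}+C D_0\exp\Bigl(-\frac{cN}{\beta\,(d+D_0)\,e^{2D_1}}\Bigr)
\qquad\text{for all }d,N\ge1 .
\end{equation}
Here $D_0=D(X)$, and $D_1\le D_0$ is the largest relative entropy of a one-dimensional marginal of $X$.
The regularity of $X$ therefore affects only the time after which the bound $C\beta/N$ applies.
Even for $d=1$, \eqref{eq:intro} replaces the exponent $62$ in \eqref{eq:BCG} by $2$, up to a polynomial factor in $D_0$, and no smaller exponent is possible.

Section~\ref{sec:setup} fixes notation.
Section~\ref{sec:general} contains the general theory, which passes from bounds for sums with added Gaussian noise to bounds for the sums themselves.
Section~\ref{sec:entropy} applies it to summands of finite entropy, giving \eqref{eq:intro} and examples that show its optimality.
Section~\ref{sec:fisher} treats summands with bounded Fisher information.
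All proofs are collected in an appendix that follows the references.

\section{Setup and notation}
\label{sec:setup}

\subsection{Distances to the Gaussian law}

We write $\gamma$ for the standard Gaussian measure on $\R^d$, and $G,G_1,G_2,\dots$ for vectors with law $\gamma$, independent of one another and of the other variables unless stated otherwise.
The letters $C$ and $c$ denote positive universal constants, which may change from line to line.
Constants with a subscript depend only on that subscript.

For a random vector $U$ with law $\Law(U)$, put
\[
D(U)=\KL(\Law(U)\,\|\,\gamma),\qquad \tau(U)=\|\Law(U)-\gamma\|_1 ,
\]
where $\|\cdot\|_1$ is the total variation norm, equal to the $L^1$ norm for densities.
For real random variables we use the same notation with $d=1$.
A vector is \emph{isotropic} if it has mean zero and identity covariance.
In that case $D(U)=\frac d2\log(2\pi e)-h(U)$, where $h$ is the differential entropy.

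For probability densities $p$ and $q$, Pinsker's inequality and the standard comparisons with the Hellinger distance read
\begin{equation}
\label{eq:comparisons}
\|p-q\|_1^2\le 2\,\KL(p\|q),\qquad
\tfrac14\|p-q\|_1^2\le\|\sqrt p-\sqrt q\|_2^2\le \KL(p\|q).
\end{equation}
We write $W_2(U,G)$ for the quadratic Wasserstein distance between $\Law(U)$ and $\gamma$.
Other standard facts about entropy can be found in \citet{CT2006}.

\subsection{Normalised sums}

From now on $X,X_1,X_2,\dots$ are independent, identically distributed and isotropic, and
\[
S_N=\frac{X_1+\dots+X_N}{\sqrt N},\qquad \beta=\EE|X|^4,\qquad
D_0=D(X),\qquad D_1=\sup_{|u|=1}D(u\cdot X).
\]
We always assume that $D_0<\infty$.
Jensen's inequality gives $\beta\ge d^2$, and the data processing inequality gives $D_1\le D_0$.

The Shannon--Stam inequality \citep{Stam1959} states that
$D(\sqrt\lambda U+\sqrt{1-\lambda}V)\le\lambda D(U)+(1-\lambda)D(V)$ for independent centred $U,V$ and $0<\lambda<1$.
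By induction,
\begin{equation}
\label{eq:trivial}
D(S_N)\le D_0\qquad\text{for all }N\ge1 .
\end{equation}

\section{Entropy bounds from smoothed entropy bounds}
\label{sec:general}

A sum is much easier to compare with $\gamma$ after Gaussian noise has been added to it.
This section shows that the noise can be removed at the cost of a universal factor, once the sums are within a fixed total variation distance of $\gamma$.

\subsection{Convolutions near the Gaussian law}

The basic estimate concerns two summands and does not involve the dimension.

\begin{theorem}[Convolution inequality]
\label{thm:convolution}
Let $U$ and $V$ be independent random vectors in $\R^d$ with $D(U),D(V)<\infty$, and let $0<\lambda<1$.
Put
\[
Z=\sqrt\lambda\,U+\sqrt{1-\lambda}\,V,\qquad
U'=\sqrt\lambda\,U+\sqrt{1-\lambda}\,G,\qquad
V'=\sqrt\lambda\,G+\sqrt{1-\lambda}\,V .
\]
Then
\begin{align}
\label{eq:conv-D}
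D(Z)&\le 12\bigl(D(U')+D(V')+\tau(V)D(U)+\tau(U)D(V)\bigr),\\
\label{eq:conv-tau}
\tau(Z)&\le \tau(U')+\tau(V')+\tau(U)\tau(V).
\end{align}
\end{theorem}

The first two terms in \eqref{eq:conv-D} involve only vectors that contain Gaussian noise.
The unsmoothed entropies $D(U)$ and $D(V)$ are multiplied by total variation distances, so the inequality is a contraction when those distances are small.
Splitting a convolution into a regular part and a small remainder is a classical device, used for entropy by \citet{BCG2013,BCG2014}.
Here the splitting is made around $\gamma$ itself, and no pointwise bound on a density is needed.

To iterate Theorem~\ref{thm:convolution}, we need a rate for the smoothed sums.

\begin{assumption}
\label{asmp:smoothed}
There is a number $B\ge1$ such that
\begin{equation}
\label{eq:smoothed}
D\Bigl(\frac{S_n+\sqrt s\,G}{\sqrt{1+s}}\Bigr)\le\frac{B}{ns}
\qquad\text{for all }n\ge1\text{ and }s>0 .
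\end{equation}
\end{assumption}

\begin{theorem}[Removal of the smoothing]
\label{thm:general}
Suppose that Assumption~\ref{asmp:smoothed} holds, and that $N_0$ is an integer such that
\begin{enumerate}
\item[\textup{(a)}] $N_0\ge10^6B$;
\item[\textup{(b)}] $\tau(S_n)\le 1/200$ for $N_0\le n\le2N_0$.
\end{enumerate}
Then, for all integers $k,N\ge1$,
\begin{equation}
\label{eq:general}
D(S_N)\le\frac{192B}{N}+C_kD_0\biggl[\Bigl(\frac BN\Bigr)^{k}+\exp\Bigl(-\frac{N}{4^kN_0}\Bigr)\biggr].
\end{equation}
\end{theorem}

Hypothesis (a) makes the smoothed terms in Theorem~\ref{thm:convolution} small at the start of the iteration.
Hypothesis (b) is where the local regularity of $X$ enters, since Assumption~\ref{asmp:smoothed} also holds for many discrete laws.
It asks for a fixed accuracy on one range of $n$, and not for a rate.
We have not tried to optimise any numerical constant.

\subsection{Smoothed bounds from moments}

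We next give two sufficient conditions for Assumption~\ref{asmp:smoothed}.

\begin{proposition}
\label{prop:smoothed}
Assumption~\ref{asmp:smoothed} holds in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $\beta<\infty$ and $B=4\beta$;
\item[\textup{(b)}] $B\ge1$ and $W_2(S_n,G)^2\le B/n$ for all $n\ge1$.
\end{enumerate}
\end{proposition}

The proof of (a) uses the method of \citet{Bonis2020}, which represents the score of a smoothed sum through a truncated exchangeable pair.
We give it in full because we need the constant $\beta$, which can be smaller than the one in his Wasserstein bound.
Case (b) allows known Wasserstein rates to be converted into entropy rates.

\section{Application: summands of finite entropy}
\label{sec:entropy}

To verify hypothesis (b) of Theorem~\ref{thm:general}, we measure how far $X$ is from a lattice distribution by the Cram\'er constant
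\[
\kappa=\inf_{\xi\ne0}\frac{1-|\EE e^{i\xi\cdot X}|^2}{\min\{1,|\xi|^2\}}\in[0,1].
\]
It depends only on the one-dimensional marginals of $X$, and their entropies control it.

\begin{lemma}
\label{lem:cramer}
We have $\kappa\ge e^{-2D_1}/45$.
\end{lemma}

Bounds on characteristic functions in terms of entropy go back to \citet{BCG2012}.
The exponent $2$ in Lemma~\ref{lem:cramer} is the one that appears in \eqref{eq:intro}.

\begin{proposition}
\label{prop:tv}
Suppose that Assumption~\ref{asmp:smoothed} holds.
Then $\tau(S_N)\le1/200$ for all $N\ge10^{13}B(d+D_0)/\kappa$.
\end{proposition}

Fourier inversion of a density on $\R^d$ typically costs a factor exponential in $d$.
We avoid it by applying Plancherel's theorem to the square root of the density.
A small entropy increment then forces the law of the sum to be nearly translation invariant in the Hellinger distance.
This use of entropy increments is borrowed from the theory of random walks on groups and graphs \citep{KV1983, EK2010, BDKY2015}.

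Combining these results gives our main theorem.

\begin{theorem}[Entropic Berry--Esseen bound]
\label{thm:main}
Suppose that Assumption~\ref{asmp:smoothed} holds. Then, for all $N\ge1$,
\begin{equation}
\label{eq:main}
D(S_N)\le\frac{CB}{N}+CD_0\exp\Bigl(-\frac{c\,\kappa N}{B(d+D_0)}\Bigr).
\end{equation}
In particular, every isotropic $X$ with finite entropy and finite fourth moment satisfies \eqref{eq:intro}, and hence
\begin{equation}
\label{eq:uniform}
D(S_N)\le C\bigl(1+D_0(d+D_0)e^{2D_1}\bigr)\frac{\beta}{N}\qquad\text{for all }N\ge1 .
\end{equation}
\end{theorem}

In high dimension $D_0$ is typically of order $d$, so it matters that the exponential factor involves only $D_1$.
For example, suppose that $\beta=O(d^2)$, $D_0=O(d)$ and $D_1=O(1)$.
Then \eqref{eq:intro} gives $D(S_N)=O(d^2/N)$ as soon as $N$ exceeds a constant multiple of $d^3\log(2d)$.

For better behaved laws, $B$ can be much smaller than $\beta$.
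Recall that a Stein kernel for $X$ is a matrix field $A$ such that $\EE[X\psi(X)]=\EE[A(X)\nabla\psi(X)]$ for smooth test functions $\psi$.
If $\Sigma^2=\EE\|A(X)-I\|_{\mathrm{HS}}^2$ is finite, then $W_2(S_n,G)^2\le\Sigma^2/n$ \citep{LNP2015,CFP2019}.
So \eqref{eq:main} holds with $B=\max\{1,\Sigma^2\}$.
For large $N$, this removes the logarithm from the bound of \citet{LNP2015}, and it requires finite entropy in place of finite Fisher information.

The next result shows that two features of \eqref{eq:intro} cannot be improved.

\begin{proposition}[Optimality]
\label{prop:optimal}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For every $d\ge2$ there is an isotropic $X$ with $\beta\le2d^2$, $D_0\le\frac d2\log2$ and $D_1\le\frac12\log2$ such that
\[
\liminf_{N\to\infty}N\,D(S_N)\ge\frac{d(d-1)}{96}.
\]
\item[\textup{(b)}] For $d=1$ and every $a>0$ there is an isotropic $X$ with $\beta\le3$ and $D_0\le a$ such that $D(S_N)\ge1$ for all $N\le e^{2a}/45$.
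\end{enumerate}
\end{proposition}

By (a), the leading term $\beta/N$ is attained up to a universal factor in every dimension $d\ge2$.
By (b), the factor $e^{2D_1}$ cannot be replaced by $e^{\theta D_0}$ with $\theta<2$, in either \eqref{eq:intro} or \eqref{eq:uniform}.

\section{Application: summands with bounded Fisher information}
\label{sec:fisher}

The factor $d+D_0$ in Proposition~\ref{prop:tv} arises because an entropy increment measures roughness in all directions together.
It can be avoided when the roughness is bounded in each direction separately.
If $X$ has a weakly differentiable density $p$, write $J(X)=\int\nabla p\,\nabla p^{\mathsf T}/p$ for its Fisher information matrix.

\begin{theorem}
\label{thm:fisher}
Suppose that $J(X)\preceq\Lambda I$, and that $W_2(S_n,G)^2\le B/n$ for some $B\ge1$ and all $n\ge1$.
Then, for all integers $k,N\ge1$,
\[
D(S_N)\le\frac{192B}{N}+C_k\,d\log\Lambda\,\biggl[\Bigl(\frac BN\Bigr)^k+\exp\Bigl(-\frac{c_kN}{\Lambda B}\Bigr)\biggr].
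\]
\end{theorem}

\citet{Bonis2020} proved that, when $\beta<\infty$,
\begin{equation}
\label{eq:bonis}
W_2(S_n,G)^2\le\frac{C\sqrt d\,\bigl\|\EE[|X|^2XX^{\mathsf T}]\bigr\|_{\mathrm{HS}}}{n}\qquad\text{for all }n\ge1 .
\end{equation}
This has the following consequence.

\begin{corollary}
\label{cor:fisher}
Suppose that $J(X)\preceq\Lambda I$ and $\EE[|X|^2XX^{\mathsf T}]\preceq Md\,I$, and let $\delta>0$.
Then $D(S_N)\le C_{\Lambda,M,\delta}\,d^2/N$ for all $N\ge d^{2+\delta}$.
\end{corollary}

The example in Proposition~\ref{prop:optimal}(a) satisfies these hypotheses with $\Lambda=M=2$, so the rate $d^2/N$ is optimal in this class too.
The corollary covers almost the whole range $N\gg d^2$ in which that rate tends to zero.

\section{Concluding remarks}
\label{sec:conclusions}

We have proved a non-asymptotic entropic central limit theorem in $\R^d$ under finite entropy and finite fourth moment.
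Its leading term is a universal multiple of $\EE|X|^4/N$, and all other dependence on the law and the dimension is explicit.

More generally, any bound of order $1/N$ on $W_2(S_N,G)^2$ implies the same bound on $D(S_N)$, up to a universal factor and an exponentially small remainder.
The converse implication is the inequality $W_2^2\le2D$ of \citet{Talagrand1996}.

Some questions remain.
We do not claim that the polynomial factor $\beta(d+D_0)$ in the time scale of \eqref{eq:intro} is optimal.
We have treated only identically distributed summands, whereas \citet{BCG2014} allow general independent summands on the line.
Finally, when a Poincar\'e inequality does hold, the bound of \citet{Maitre2026} remains preferable for small $N$, because it has no remainder term.

\begin{thebibliography}{99}
\small

\bibitem[Artstein et~al.(2004)]{ABBN2004}
S.~Artstein, K.~M. Ball, F.~Barthe, and A.~Naor.
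On the rate of convergence in the entropic central limit theorem.
\emph{Probab. Theory Related Fields}, 129:381--390, 2004.

\bibitem[Ball et~al.(2003)]{BBN2003}
K.~Ball, F.~Barthe, and A.~Naor.
Entropy jumps in the presence of a spectral gap.
\emph{Duke Math. J.}, 119:41--63, 2003.

\bibitem[Ball and Nguyen(2012)]{BN2012}
K.~Ball and V.~H. Nguyen.
Entropy jumps for isotropic log-concave random vectors and spectral gap.
\emph{Studia Math.}, 213:81--96, 2012.

\bibitem[Barron(1986)]{Barron1986}
A.~R. Barron.
Entropy and the central limit theorem.
\emph{Ann. Probab.}, 14:336--342, 1986.

\bibitem[Benjamini et~al.(2015)]{BDKY2015}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
Disorder, entropy and harmonic functions.
\emph{Ann. Probab.}, 43:2332--2373, 2015.

\bibitem[Bobkov et~al.(2012)]{BCG2012}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze.
Bounds for characteristic functions in terms of quantiles and entropy.
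\emph{Electron. Commun. Probab.}, 17, 2012.

\bibitem[Bobkov et~al.(2013)]{BCG2013}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze.
Rate of convergence and Edgeworth-type expansion in the entropic central limit theorem.
\emph{Ann. Probab.}, 41:2479--2512, 2013.

\bibitem[Bobkov et~al.(2014)]{BCG2014}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze.
Berry--Esseen bounds in the entropic central limit theorem.
\emph{Probab. Theory Related Fields}, 159:435--478, 2014.

\bibitem[Bonis(2020)]{Bonis2020}
T.~Bonis.
Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem.
\emph{Probab. Theory Related Fields}, 178:827--860, 2020.

\bibitem[Courtade et~al.(2019)]{CFP2019}
T.~A. Courtade, M.~Fathi, and A.~Pananjady.
Existence of Stein kernels under a spectral gap, and discrepancy bounds.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:777--790, 2019.

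\bibitem[Cover and Thomas(2006)]{CT2006}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[Deng et~al.(2026)]{DWX2026}
C.-S. Deng, L.~Wang, and L.~Xu.
Quantitative bounds for high dimensional entropic CLT.
arXiv:2604.05861, 2026.

\bibitem[Eldan et~al.(2020)]{EMZ2020}
R.~Eldan, D.~Mikulincer, and A.~Zhai.
The CLT in high dimensions: quantitative bounds via martingale embedding.
\emph{Ann. Probab.}, 48:2494--2524, 2020.

\bibitem[Erschler and Karlsson(2010)]{EK2010}
A.~Erschler and A.~Karlsson.
Homomorphisms to $\R$ constructed from random walks.
\emph{Ann. Inst. Fourier}, 60:2095--2113, 2010.

\bibitem[Johnson and Barron(2004)]{JB2004}
O.~Johnson and A.~Barron.
Fisher information inequalities and the central limit theorem.
\emph{Probab. Theory Related Fields}, 129:391--409, 2004.

\bibitem[Kaimanovich and Vershik(1983)]{KV1983}
V.~A. Kaimanovich and A.~M. Vershik.
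Random walks on discrete groups: boundary and entropy.
\emph{Ann. Probab.}, 11:457--490, 1983.

\bibitem[Ledoux et~al.(2015)]{LNP2015}
M.~Ledoux, I.~Nourdin, and G.~Peccati.
Stein's method, logarithmic Sobolev and transport inequalities.
\emph{Geom. Funct. Anal.}, 25:256--306, 2015.

\bibitem[Maitre(2026)]{Maitre2026}
T.~Maitre.
A dimension-free bound for the entropic central limit theorem.
arXiv:2612.22618, 2026.

\bibitem[Stam(1959)]{Stam1959}
A.~J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and Shannon.
\emph{Information and Control}, 2:101--112, 1959.

\bibitem[Talagrand(1996)]{Talagrand1996}
M.~Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\end{thebibliography}

\section*{Appendix: Proofs of Results}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We begin with some elementary inequalities.
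Put $\Phi(x)=(1+x)\log(1+x)-x$ for $x\ge-1$, and $\Psi(x)=|x|\log(1+|x|)$ for $x\in\R$.
The function $\Psi$ is even and convex, and
\begin{align}
\label{eq:PhiPsi}
\tfrac12\Psi(x)\le\Phi(x)&\le2\Psi(x)\qquad\text{for }x\ge-1,\\
\label{eq:Psi-sum}
\Psi(x+y+z)&\le3\bigl(\Psi(x)+\Psi(y)+\Psi(z)\bigr),\\
\label{eq:Psi-product}
\Psi(xy)&\le|y|\Psi(x)+|x|\Psi(y).
\end{align}
For $x\ge0$, \eqref{eq:PhiPsi} follows from $2x/(2+x)\le\log(1+x)\le x$.
For $-1\le x\le0$, it follows because $\Phi(x)$ and $\Psi(x)$ both lie in $[x^2/2,x^2]$.
Inequality \eqref{eq:Psi-sum} follows from convexity and $\Psi(3x)\le9\Psi(x)$.
Inequality \eqref{eq:Psi-product} follows from $1+|xy|\le(1+|x|)(1+|y|)$.

We also use that an integer-valued random variable $K$ has Shannon entropy
\begin{equation}
\label{eq:discrete}
H(K)\le\tfrac12\log\bigl(2\pi e(\operatorname{Var}K+\tfrac1{12})\bigr).
\end{equation}
This is the Gaussian maximum entropy bound applied to $K$ plus an independent uniform variable on $[0,1]$.

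\begin{proof}[Proof of Theorem~\ref{thm:convolution}]
Let $1+f$ and $1+g$ be the densities of $U$ and $V$ with respect to $\gamma$.
Then $D(U)=\int\Phi(f)\,\rd\gamma$ and $\tau(U)=\int|f|\,\rd\gamma$, and likewise for $V$.
Put $W=\sqrt\lambda\,G_1+\sqrt{1-\lambda}\,G_2$, which has law $\gamma$.
For bounded measurable $\psi$,
\[
\EE\psi(Z)=\EE\bigl[\psi(W)(1+f(G_1))(1+g(G_2))\bigr].
\]
Hence the density of $Z$ with respect to $\gamma$, evaluated at $W$, is $1+F_1+F_2+F_3$, where
\[
F_1=\EE[f(G_1)\mid W],\qquad F_2=\EE[g(G_2)\mid W],\qquad F_3=\EE[f(G_1)g(G_2)\mid W].
\]
In the same way, $1+F_1$ and $1+F_2$ are the densities of $U'$ and $V'$.
Since $\EE|F_3|\le\tau(U)\tau(V)$, the triangle inequality gives \eqref{eq:conv-tau}.

By \eqref{eq:PhiPsi}, we have $\EE\Psi(F_1)\le2D(U')$ and $\EE\Psi(F_2)\le2D(V')$.
By Jensen's inequality, \eqref{eq:Psi-product}, independence and \eqref{eq:PhiPsi},
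\[
\EE\Psi(F_3)\le\EE\Psi\bigl(f(G_1)g(G_2)\bigr)\le2\tau(V)D(U)+2\tau(U)D(V).
\]
Finally, \eqref{eq:PhiPsi} and \eqref{eq:Psi-sum} give
$D(Z)=\EE\Phi(F_1+F_2+F_3)\le6\sum_{i=1}^3\EE\Psi(F_i)$, which proves \eqref{eq:conv-D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $j\ge0$, let $I_j$ be the set of integers in $[2^jN_0,2^{j+1}N_0]$, and put
\[
a_j=\max_{n\in I_j}D(S_n),\qquad t_j=\max_{n\in I_j}\tau(S_n),\qquad b_j=\frac{B}{2^jN_0}.
\]
Then $t_0\le1/200$, $b_j\le10^{-6}$ and, by \eqref{eq:trivial}, $a_j\le D_0$.

\emph{The recursion.}
Let $N\in I_{j+1}$, $m=\lfloor N/2\rfloor$ and $n=N-m$, so that $m,n\in I_j$.
Apply Theorem~\ref{thm:convolution} with $\lambda=m/N$, where $U$ and $V$ are independent copies of $S_m$ and $S_n$.
Then $Z$ has the law of $S_N$.
Assumption~\ref{asmp:smoothed}, with $s=n/m$ and with $s=m/n$, gives
\[
D(U')\le B/n\le b_j,\qquad D(V')\le B/m\le b_j .
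\]
By Pinsker's inequality, $\tau(U')$ and $\tau(V')$ are at most $\sqrt{2b_j}$.
Therefore
\begin{equation}
\label{eq:recursion}
a_{j+1}\le24b_j+24t_ja_j,\qquad t_{j+1}\le\sqrt{8b_j}+t_j^2 .
\end{equation}

\emph{Total variation.}
Put $\varepsilon_j=\frac12\,100^{-2^j}$, so that $\varepsilon_{j+1}=2\varepsilon_j^2$.
We claim that
\[
t_j\le\theta_j:=5\sqrt{b_j}+\varepsilon_j .
\]
This holds for $j=0$.
If it holds for $j$, then \eqref{eq:recursion} gives
\[
t_{j+1}\le\bigl(\sqrt8+50\sqrt{b_j}\bigr)\sqrt{b_j}+2\varepsilon_j^2
\le\tfrac5{\sqrt2}\sqrt{b_j}+\varepsilon_{j+1}=\theta_{j+1}.
\]
The sequence $\theta_j$ is decreasing and $\theta_0\le1/100$, so $24t_j\le1/4$ for all $j$.

\emph{Entropy.}
Put $r_j=\max\{a_j-96b_j,0\}$, so that $r_j\le D_0$.
By \eqref{eq:recursion},
\[
a_{j+1}\le24b_j+\tfrac14\cdot96b_j+24t_jr_j=96b_{j+1}+24t_jr_j .
\]
Hence $r_{j+1}\le24\theta_jr_j$.

Suppose that $N\ge4^kN_0$, and choose $j\ge2k$ with $N\in I_j$.
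Applying the last inequality $2k$ times gives
\[
D(S_N)\le96b_j+D_0(24\theta_{j-2k})^{2k}\le96b_j+C_kD_0\bigl(b_{j-2k}^k+\varepsilon_{j-2k}\bigr).
\]
Since $2^j\ge N/(2N_0)$, we have
\[
b_j\le\frac{2B}N,\qquad b_{j-2k}=4^kb_j,\qquad \varepsilon_{j-2k}\le\exp\Bigl(-\frac N{4^kN_0}\Bigr).
\]
This proves \eqref{eq:general} for $N\ge4^kN_0$.
For smaller $N$ the exponential in \eqref{eq:general} is at least $e^{-1}$, and \eqref{eq:trivial} suffices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothed}]
\emph{Case (b).}
Let $(S_n,G')$ be an optimal coupling of $\Law(S_n)$ and $\gamma$, independent of $G$.
By joint convexity of relative entropy,
\[
\KL\bigl(\Law(S_n+\sqrt sG)\,\|\,\Law(G'+\sqrt sG)\bigr)\le\frac{\EE|S_n-G'|^2}{2s}\le\frac B{2ns}.
\]
Dividing both vectors by $\sqrt{1+s}$ gives \eqref{eq:smoothed}.

\emph{Case (a).}
For $r>0$, let $Y_r=S_n+\sqrt rG$ have density $q_r$, and put $\mathcal D(r)=D(Y_r/\sqrt{1+r})$.
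Since $h(Y_r)\ge h(\sqrt rG)$, we have $\mathcal D(r)\to0$ as $r\to\infty$.
Also $-\nabla\log q_r(Y_r)=\EE[G\mid Y_r]/\sqrt r$.
De Bruijn's identity therefore gives
\begin{equation}
\label{eq:debruijn}
-2\mathcal D'(r)=\EE\Bigl|\nabla\log q_r(Y_r)+\frac{Y_r}{1+r}\Bigr|^2
=\frac{\EE\bigl|\EE[S_n-G/\sqrt r\mid Y_r]\bigr|^2}{(1+r)^2}.
\end{equation}

Fix $r$, let $X_1',\dots,X_n'$ be further independent copies of $X$, and set
\[
\Delta_i=\frac{X_i'-X_i}{\sqrt n},\qquad \chi_i=\mathbf 1\{|\Delta_i|^2\le r\},\qquad
L_i=\exp\Bigl(\frac{\Delta_i\cdot G}{\sqrt r}-\frac{|\Delta_i|^2}{2r}\Bigr).
\]
For bounded measurable $\psi$, translating $G$ and then exchanging $X_i$ with $X_i'$ gives
\[
\EE[\Delta_i\chi_iL_i\psi(Y_r)]=\EE[\Delta_i\chi_i\psi(Y_r+\Delta_i)]=-\EE[\Delta_i\chi_i\psi(Y_r)].
\]
Thus $\EE[\Delta_i\chi_i(1+L_i)\mid Y_r]=0$. Define
\[
\Theta_i=\tfrac12\Delta_i\chi_i(1+L_i)-\Delta_i=\tfrac12\Delta_i\chi_i(L_i-1)-\Delta_i(1-\chi_i),
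\qquad
R_i=\Theta_i-\frac{G}{n\sqrt r}.
\]
The $X_i'$ are centred and independent of $Y_r$, so $\EE[-\sum_i\Delta_i\mid Y_r]=\EE[S_n\mid Y_r]$.
It follows that
\[
\EE\Bigl[\sum_iR_i\Bigm|Y_r\Bigr]=\EE\bigl[S_n-G/\sqrt r\mid Y_r\bigr].
\]
Given $G$, the $R_i$ are independent and identically distributed.
We drop the index $i$ and put $\bar R=\EE[R\mid G]$.
By Jensen's inequality,
\begin{equation}
\label{eq:split}
\EE\bigl|\EE[S_n-G/\sqrt r\mid Y_r]\bigr|^2\le\EE\Bigl|\sum_iR_i\Bigr|^2\le n\,\EE|\Theta|^2+n^2\,\EE|\bar R|^2 .
\end{equation}

For the first term, $\EE[(L-1)^2\mid\Delta]=e^{|\Delta|^2/r}-1\le2|\Delta|^2/r$ on $\{\chi=1\}$.
Also $1-\chi\le(1-\chi)|\Delta|^2/r$.
Hence $\EE|\Theta|^2\le\EE|\Delta|^4/r$.

For the second term, $\Delta$ is symmetric with covariance $2I/n$.
So $2\bar R=P-Q$, where
\[
P=\EE\Bigl[\Delta\chi\Bigl(L-1-\frac{\Delta\cdot G}{\sqrt r}\Bigr)\Bigm|G\Bigr],\qquad
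Q=\EE\Bigl[\Delta(1-\chi)\frac{\Delta\cdot G}{\sqrt r}\Bigm|G\Bigr].
\]
The function $L-1-\Delta\cdot G/\sqrt r$ of $G$ is orthogonal to all linear functions, so $\EE[P\cdot Q]=0$.
Let $\tilde\Delta$ be an independent copy of $\Delta$, with indicator $\tilde\chi$, and put $x=\Delta\cdot\tilde\Delta/r$.
Integrating over $G$, and using $|e^x-1-x|\le x^2$ for $|x|\le1$, we obtain
\begin{align*}
\EE|P|^2&=\EE\bigl[(\Delta\cdot\tilde\Delta)\chi\tilde\chi(e^x-1-x)\bigr]
\le\frac{\EE|\Delta\cdot\tilde\Delta|^3}{r^2}
\le\frac{\EE[(\Delta\cdot\tilde\Delta)^2|\Delta|^2]}{r^2},\\
\EE|Q|^2&=\frac{\EE[(\Delta\cdot\tilde\Delta)^2(1-\chi)(1-\tilde\chi)]}{r}
\le\frac{\EE[(\Delta\cdot\tilde\Delta)^2|\Delta|^2]}{r^2}.
\end{align*}
In the first line we used $|\Delta\cdot\tilde\Delta|\le(|\Delta|^2+|\tilde\Delta|^2)/2$ and symmetry.
Since $\EE[(\Delta\cdot\tilde\Delta)^2|\Delta|^2]=2\EE|\Delta|^4/n$, we conclude that $\EE|\bar R|^2\le\EE|\Delta|^4/(nr^2)$.

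Finally, $n^2\EE|\Delta|^4=2\beta+2d^2+4d\le8\beta$.
So the right-hand side of \eqref{eq:split} is at most $8\beta(1+r)/(nr^2)$.
By \eqref{eq:debruijn}, $-\mathcal D'(r)\le4\beta/(nr^2)$.
Integrating over $r\in[s,\infty)$ gives \eqref{eq:smoothed} with $B=4\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cramer}]
Write $\xi=tu$ with $t>0$ and $|u|=1$.
Put $Y=u\cdot X$, and let $\EE e^{itY}=\varrho e^{i\theta}$ with $\varrho\ge0$.
Decompose $tY-\theta=2\pi K+R$, where $K$ is an integer and $-\pi\le R<\pi$.
Then
\[
1-\varrho^2\ge1-\varrho=\EE[1-\cos R]\ge\frac2{\pi^2}\EE R^2 .
\]
The standard deviation of $K$ is at most $(t+\pi)/(2\pi)$, so $\operatorname{Var}K+\frac1{12}\le0.52\max\{1,t^2\}$.
Also $h(tY)=H(K)+h(R\mid K)\le H(K)+h(R)$.
By \eqref{eq:discrete} and the Gaussian maximum entropy bound,
\[
\tfrac12\log(2\pi e\,t^2)-D_1\le h(tY)\le\tfrac12\log\bigl(9\max\{1,t^2\}\bigr)+\tfrac12\log(2\pi e\,\EE R^2).
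\]
Hence $\EE R^2\ge e^{-2D_1}\min\{1,t^2\}/9$.
The claim follows because $2/(9\pi^2)\ge1/45$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Put $A=(d+D_0)/\kappa\ge d$ and $s=10^{-7}/A$, and let $N\ge10^{13}BA$.
Note that $sN\ge2$.

\emph{A small entropy increment.}
Let $T_k=X_1+\dots+X_k$ have density $p_k$, so that $h(T_k)=\frac d2\log(2\pi ek)-D(S_k)$.
With $m=\lfloor N/2\rfloor$, \eqref{eq:trivial} gives
\[
h(T_N)-h(T_m)\le\tfrac d2\log3+D_0\le d+D_0 .
\]
Hence there is an integer $k$ with $m\le k<N$ and
\begin{equation}
\label{eq:increment}
h(T_{k+1})-h(T_k)\le\frac{2(d+D_0)}N .
\end{equation}

\emph{Translation invariance in the Hellinger distance.}
Put $g=\sqrt{p_k}$, and let $\sigma$ be the probability measure on $\R^d$ with density proportional to $|\hat g|^2$.
By Plancherel's theorem,
\begin{equation}
\label{eq:plancherel}
\|g(\cdot-x)-g(\cdot-y)\|_2^2=2\int\bigl(1-\cos(\xi\cdot(x-y))\bigr)\,\rd\sigma(\xi).
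\end{equation}
The left-hand side of \eqref{eq:increment} is the mutual information between $X_{k+1}$ and $T_{k+1}$.
Let $X'$ be an independent copy of $X$. Then
\begin{align*}
h(T_{k+1})-h(T_k)&=\EE\,\KL\bigl(p_k(\cdot-X)\,\|\,p_{k+1}\bigr)
\ge\EE\bigl\|g(\cdot-X)-\sqrt{p_{k+1}}\bigr\|_2^2\\
&\ge\tfrac12\EE\|g(\cdot-X)-g(\cdot-X')\|_2^2
=\int\bigl(1-|\EE e^{i\xi\cdot X}|^2\bigr)\,\rd\sigma(\xi).
\end{align*}
The first inequality is \eqref{eq:comparisons}.
The second holds because the variance of a Hilbert space valued variable is at most its mean squared distance from any fixed point.
By \eqref{eq:increment} and the definition of $\kappa$,
\[
\int\min\{1,|\xi|^2\}\,\rd\sigma(\xi)\le\frac{2A}N .
\]
Using \eqref{eq:plancherel} again, together with $sN\ge2$, we obtain
\[
\EE\|g(\cdot-\sqrt{sN}G)-g\|_2^2=2\int\bigl(1-e^{-sN|\xi|^2/2}\bigr)\,\rd\sigma(\xi)
\le sN\int\min\{1,|\xi|^2\}\,\rd\sigma(\xi)\le2sA .
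\]

\emph{Conclusion.}
By convexity and \eqref{eq:comparisons}, $\|\Law(T_k+\sqrt{sN}G)-\Law(T_k)\|_1\le\sqrt{8sA}$.
Adding the independent summands $X_{k+1},\dots,X_N$ and rescaling does not increase this distance, so
\[
\|\Law(S_N+\sqrt sG)-\Law(S_N)\|_1\le\sqrt{8sA}.
\]
Assumption~\ref{asmp:smoothed} and Pinsker's inequality give
\[
\|\Law(S_N+\sqrt sG)-\Law(\sqrt{1+s}\,G)\|_1\le\sqrt{2B/(Ns)} .
\]
Moreover $D(\sqrt{1+s}\,G)=\frac d2(s-\log(1+s))\le ds^2/4$, so $\tau(\sqrt{1+s}\,G)\le s\sqrt d\le sA$.
Adding the three bounds gives
\[
\tau(S_N)\le\sqrt{8\cdot10^{-7}}+\sqrt{2\cdot10^{-6}}+10^{-7}<\frac1{200}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cramer}, $\kappa>0$.
By Proposition~\ref{prop:tv}, the hypotheses of Theorem~\ref{thm:general} hold with $N_0=\lceil10^{13}B(d+D_0)/\kappa\rceil$.
We apply that theorem with $k=2$.
If $N\ge N_0$, then $D_0B/N\le1$, so the term $D_0(B/N)^2$ is at most $B/N$, and \eqref{eq:main} follows.
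If $N<N_0$, then \eqref{eq:main} follows from \eqref{eq:trivial}.

Taking $B=4\beta$, as Proposition~\ref{prop:smoothed}(a) allows, and using Lemma~\ref{lem:cramer} gives \eqref{eq:intro}.
The inequality $e^{-x}\le1/x$ then gives \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
\emph{Part (a).}
We first show that, if $\beta<\infty$ and $T=\EE X^{\otimes3}$, then
\begin{equation}
\label{eq:third}
\liminf_{N\to\infty}N\,D(S_N)\ge\|T\|_{\mathrm{HS}}^2/12 .
\end{equation}
This matches the first term in the expansion of \citet{BCG2013}, and we include a direct proof.

Let $\psi$ be smooth and compactly supported, and put
\[
W_i=N^{-1/2}(X_1+\dots+X_{i-1}+G_{i+1}+\dots+G_N).
\]
Replacing the summands by Gaussians one at a time and applying Taylor's formula gives
\[
\EE\psi(S_N)-\EE\psi(G)=\frac1{6N^{3/2}}\sum_{i=1}^N\langle T,\EE\nabla^3\psi(W_i)\rangle+O(N^{-1}).
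\]
The same replacement argument gives $\EE\nabla^3\psi(W_i)=\EE\nabla^3\psi(G)+O(N^{-1/2})$, uniformly in $i$.
By Gaussian integration by parts, $\langle T,\EE\nabla^3\psi(G)\rangle=\EE[\psi(G)P(G)]$.
Here $P$ is the cubic Hermite polynomial with coefficient tensor $T$, which satisfies $\EE P(G)=0$ and $\EE P(G)^2=6\|T\|_{\mathrm{HS}}^2$.
The variational formula for relative entropy now yields
\[
D(S_N)\ge\frac{\EE\psi(S_N)}{\sqrt N}-\log\EE e^{\psi(G)/\sqrt N}
=\frac1N\Bigl(\frac{\EE[\psi(G)P(G)]}6-\frac{\operatorname{Var}\psi(G)}2\Bigr)+O(N^{-3/2}).
\]
Multiplying by $N$, letting $N\to\infty$, and then letting $\psi\to P/6$ in $L^2(\gamma)$ proves \eqref{eq:third}.

Now let $V$ be uniform on the $d+1$ vertices of a regular simplex, with $|v_i|^2=d$ and $v_i\cdot v_j=-1$ for $i\ne j$.
Then $X=(V+G)/\sqrt2$ is isotropic, and $\beta=d^2+3d/2\le2d^2$.
The bounds on $D_0$ and $D_1$ hold because adding an independent vector to $G/\sqrt2$ cannot decrease its entropy, or that of any of its marginals.
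For an independent copy $V'$ of $V$,
\[
8\|T\|_{\mathrm{HS}}^2=\EE(V\cdot V')^3=\frac{d^3-d}{d+1}=d(d-1),
\]
and \eqref{eq:third} gives the claim.

\emph{Part (b).}
Let $\sigma=e^{-a}$ and $X=\sqrt{1-\sigma^2}\,V+\sigma G$, where $V$ is uniform on $\{-1,1\}$.
Then $\beta=1+4\sigma^2-2\sigma^4\le3$, and $D_0\le a$ because $h(X)\ge h(\sigma G)$.
The sum $S_N$ has the law of $\sigma G$ plus an affine function of an independent binomial variable $K$ of variance $N/4$.
By \eqref{eq:discrete},
\[
h(S_N)\le h(\sigma G)+H(K)\le h(\sigma G)+\tfrac12\log(6N).
\]
Thus $D(S_N)\ge a-\frac12\log(6N)$, which is at least $1$ when $N\le e^{2a}/45$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Assumption~\ref{asmp:smoothed} holds by Proposition~\ref{prop:smoothed}(b).
The Cram\'er--Rao inequality gives $\Lambda\ge1$.
Stam's inequality $e^{2h(X)/d}\operatorname{tr}J(X)\ge2\pi ed$ gives $D_0\le\frac d2\log\Lambda$.

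The score of $S_m$ is the conditional expectation, given $S_m$, of the normalised sum of the scores of $X_1,\dots,X_m$.
Hence $J(S_m)\preceq\Lambda I$.
If $q$ is the density of $S_m$, the Cauchy--Schwarz inequality gives
\[
\|q(\cdot-z)-q\|_1\le\int|z\cdot\nabla q|\le\sqrt\Lambda\,|z|\qquad\text{for all }z\in\R^d .
\]

Let $N\ge2$, $m=\lfloor N/2\rfloor$, $n=N-m$ and $\lambda=m/N$, so that $m,n\ge N/3$.
Write $S_N=\sqrt\lambda\,S_m+\sqrt{1-\lambda}\,V$, where $V$ is an independent copy of $S_n$.
Couple $V$ optimally with $G$, independently of $S_m$.
Replacing $V$ by $G$ changes the law of $S_N$ by at most $\sqrt{\Lambda n/m}\,\EE|V-G|\le\sqrt{\Lambda B/m}$ in total variation norm.
By Assumption~\ref{asmp:smoothed} and Pinsker's inequality,
\[
\tau(S_N)\le\sqrt{\Lambda B/m}+\sqrt{2B/n}\le5\sqrt{\Lambda B/N}.
\]
So Theorem~\ref{thm:general} applies with $N_0=\lceil10^6\Lambda B\rceil$, and it gives the stated bound.
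\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fisher}]
We have $M\ge1$, since $\beta\ge d^2$.
By \eqref{eq:bonis}, Theorem~\ref{thm:fisher} applies with $B=CMd^2$.
Put $x=N/d^2$, so that $d\le x^{1/\delta}$, and choose $k\ge1+1/\delta$.
The remainder in Theorem~\ref{thm:fisher} is then at most
\[
C_{\Lambda,M,\delta}\,x^{1/\delta}\bigl(x^{-k}+e^{-c_{\Lambda,M,\delta}\,x}\bigr),
\]
which is bounded by $C_{\Lambda,M,\delta}/x$ for $x\ge1$.
\end{proof}

\end{document}
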